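\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\Edg}{\mathit{Edg}}
\newcommand{\Flow}{\mathit{Flow}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Obs}{\mathit{Obs}}
\newcommand{\CPre}{\mathit{CPre}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Loop}{\mathit{Loop}}
\newcommand{\Sq}{\mathit{Sq}}
\newcommand{\cl}{\mathit{cl}}

\begin{document}
\title{Synthesis of Switching Controllers for Linear Hybrid Automata with $\omega$-Regular Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Benerecetti, Faella and Minopoli gave a symbolic fixpoint procedure, with terminating iterations, for the safety control of Linear Hybrid Automata. We obtain such a procedure for every $\omega$-regular property of the continuous-time behavior. It needs no non-Zeno assumption, it is exact both for trajectories with corners and for continuously differentiable ones, and its controllers observe only the past. The whole procedure terminates when every cycle of the automaton contains a strong reset. We also determine how far the general problem is from being decidable: the controllable regions for safety are exactly the co-inductive sets of second-order arithmetic.
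\end{abstract}

\section{Introduction}

A hybrid automaton describes a plant with finitely many operating modes, called locations, and finitely many real variables. In a Linear Hybrid Automaton (LHA), each location constrains the vector of derivatives to a convex polyhedron, and invariants and jumps are polyhedral as well. When some transitions are assigned to a controller, the automaton becomes a game. The environment draws the trajectory and takes the remaining transitions, while the controller decides when to switch.

Even reachability is undecidable for LHAs~\cite{HKPV}. One can still ask for a symbolic fixpoint procedure in which each iteration is effective and accounts for an entire continuous evolution, however long. Benerecetti, Faella and Minopoli~\cite{BFM11} gave one for safety objectives on non-Zeno automata. They call such a procedure \emph{sound and complete} if its answer is right whenever it stops.

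We extend their result from safety to all $\omega$-regular objectives (Theorem~\ref{thm:main}). The objective may refer to the transitions taken and to the polyhedral regions crossed between transitions, including the regions crossed by a trajectory that never switches again. The theorem allows Zeno runs, and it supports the treatment of time divergence that was left as future work in~\cite{BFM11} (Corollary~\ref{cor:zeno}). It also holds for continuously differentiable trajectories, where the fixpoint of~\cite{BFM11} can be wrong even for safety (Section~\ref{sec:previous}).

The main task is to compute one iteration, and there are two obstacles. First, the environment may win by following a single infinite trajectory, and the set of points from which it can do so is not reached by finitely many backward steps. Second, it is no longer enough for the controller that every bad trajectory crosses a region where it can switch, because the environment may pass through that region too quickly to be caught. We characterize the trajectories that cannot be caught, show that they can be shortened to boundedly many arcs, and treat the infinite ones with a Ramsey quantifier.

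One would like the procedure to stop on all instances, or at least on all positive or all negative ones. It always stops if every cycle contains a strong reset (Theorem~\ref{thm:term}). In general no procedure can do any of this, since safety control lies beyond the analytical hierarchy (Theorem~\ref{thm:limit} and Corollary~\ref{cor:limit}).

\paragraph*{Related work.}
Safety control of LHAs goes back to Wong-Toi~\cite{WT}, whose algorithm was corrected in~\cite{BFM11}. Reachability objectives were solved in~\cite{BFM12,BF17a}. For a single location and no controller, Benerecetti and Faella~\cite{BF17b} computed the reach-while-avoid operator for smooth trajectories, and showed that it differs from the one for trajectories with corners. Benerecetti, Faella and Mogavero~\cite{BFM24} solved the model checking of linear temporal logic on finite trajectories. The idea of cutting short a trajectory that revisits a convex region comes from this line of work. We know of no earlier result on infinite trajectories that covers all polyhedral flows and all $\omega$-regular properties (Corollary~\ref{cor:mc}). With a finite set of slopes in place of a convex one, temporal model checking is undecidable~\cite{BOS}.

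Symbolic procedures for $\omega$-regular games with a given predecessor operator are developed in~\cite{AHM}, and discrete-time games on rectangular automata in~\cite{HHM}. Strong resets are a known source of decidability, for instance in o-minimal reachability games~\cite{BBC}, and one reset per cycle is used for stochastic systems in~\cite{BBRRV}. We take the elimination of Ramsey quantifiers, and its use for liveness, from Dang and Ibarra~\cite{DI} and Bergstr\"a{\ss}er et al.~\cite{BGLZ}. The link between games and inductive definitions is classical~\cite{Mos}. For differential game logic, which allows polynomial arithmetic, large closure ordinals and connections with fixpoint logics appear in~\cite{Pla,AP}.

Section~\ref{sec:defs} defines the game, and Section~\ref{sec:control} presents the procedure. Section~\ref{sec:limits} establishes its limits, and Section~\ref{sec:concl} lists what remains open.

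\section{Linear Hybrid Automata}\label{sec:defs}

A \emph{convex polyhedron} is the solution set in $\R^n$ of finitely many strict or non-strict linear inequalities with rational coefficients. A \emph{polyhedron} is a finite union of convex ones, and $\cl(G)$ is the closure of $G$. By effective quantifier elimination, every formula of linear real arithmetic (LRA) defines a computable polyhedron. A subset of the product of $\R^n$ with a finite set is \emph{polyhedral} if all its slices are polyhedra.

An LHA with $n$ variables has the following components:
\begin{itemize}
\item a finite set $\Loc$ of locations;
\item for each location $l$, a convex polyhedron $\Flow(l)\subseteq\R^n$ and polyhedra $\Init(l)\subseteq\Inv(l)\subseteq\R^n$;
\item a finite set $\Edg$ of transitions $(l,\mu,l')$, where $\mu\subseteq\R^{2n}$ is a polyhedron, partitioned into \emph{controllable} and \emph{uncontrollable} ones.
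\end{itemize}
A \emph{state} is a pair $\langle l,x\rangle$ with $x\in\Inv(l)$, and $S$ is the set of states. The state is \emph{initial} if $x\in\Init(l)$. A \emph{step} along $(l,\mu,l')$ leads from a state $\langle l,x\rangle$ to a state $\langle l',x'\rangle$ with $(x,x')\in\mu$. As in the predecessor operator of~\cite{BFM11}, the player who takes a step chooses its target.

\subsection{Semantics}

An \emph{activity} in $l$ is a continuous function $f:J\to\Inv(l)$, with $J=[0,d]$ or $J=[0,\infty)$, that is piecewise analytic in the following sense. Each compact subinterval of $J$ can be cut into finitely many closed intervals, on each of which $f$ agrees with a real-analytic function whose derivative lies in $\Flow(l)$. Duration $d=0$ is allowed. Analyticity ensures that $f$ enters and leaves a polyhedron only finitely often in bounded time.

The \emph{piecewise semantics} admits all activities. The \emph{smooth semantics} admits only the continuously differentiable ones. Unless one of them is named, our statements hold for both.

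\paragraph{Runs.}
A \emph{round} is an infinite activity, or a finite activity followed by a step from its endpoint. A \emph{run} is a sequence of consecutive rounds that either is infinite or ends with an infinite activity. A \emph{plan} is a round that contains no controllable step.

\paragraph{Zenoness and well-formedness.}
As in~\cite{BFM11}, we assume that the automaton is \emph{non-blocking}: some plan starts from each state. We do not exclude \emph{Zeno} runs, that is, runs of finite total duration.

\paragraph{Strategies.}
A \emph{rule} at a state $s$ is a partial function $\sigma$ that maps finite activities from $s$ to controllable steps from their endpoints. We require that every activity with a prefix in the domain of $\sigma$ has a shortest such prefix. If that prefix has duration $\tau$, then $\sigma$ \emph{fires} at time $\tau$. This requirement replaces the right-openness condition of~\cite{BFM11}. The decision to fire depends only on the trajectory up to $\tau$.

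The \emph{outcome} of $\sigma$ against a plan of duration $d\le\infty$ is a round. If $\sigma$ fires at a time $\tau<d$, it is the prefix of duration $\tau$ followed by the step that $\sigma$ prescribes. Otherwise it is the plan itself. Thus the environment has priority at ties. A \emph{strategy} assigns a rule at the current state to each finite sequence of completed rounds. A run is \emph{consistent} with the strategy if each of its rounds is an outcome of the assigned rule.

\paragraph{$\omega$-regular control problem.}
Let $o:S\to\Obs$ map the states to a finite set of \emph{observations}, with polyhedral fibers. Let $\Sigma$ consist of the transitions, a padding letter $\#$, and two letters $a^\bullet,a^\circ$ for each $a\in\Obs$. These stand for an instant and for a stretch of time.

Given an activity, choose times $0=t_0<t_1<\cdots$ that subdivide its domain, so that the observation is a constant $a_i$ on each $(t_{i-1},t_i)$. Let $b_i$ be the observation at $t_i$. The \emph{word} of the activity is obtained by scanning
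\[
b_0^\bullet\,a_1^\circ\,b_1^\bullet\,a_2^\circ\,b_2^\bullet\cdots
\]
from the left and dropping a letter $a^\bullet$ or $a^\circ$ whenever the last retained letter is $a^\circ$. The word does not depend on the subdivision, and it determines the observed signal up to a reparametrization of time. The \emph{trace} of a run lists the words of its activities and the transitions of its steps in order, followed by $\#^\omega$ if this list is finite.

An \emph{objective} is an $\omega$-regular set $L\subseteq\Sigma^\omega$. Safety, reachability and linear temporal properties of the signal are all of this form. We assume that $L$ is given by a deterministic parity automaton $(Q,q_0,\delta,\pi)$, with priorities $\pi:Q\times\Sigma\to\{0,\dots,k\}$. It accepts a word if the highest priority seen infinitely often is even.

A strategy \emph{wins} from $s$ if all runs from $s$ consistent with it have their trace in $L$. The \emph{controllable region} is the set of states from which some strategy wins. The \emph{control problem} asks whether it contains all initial states.

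\section{$\omega$-Regular Control}\label{sec:control}

\subsection{The Abstract Algorithm}

A \emph{position} is a pair $(s,q)\in S\times Q$. Let $\eta_i$ be the greatest fixpoint $\nu$ for even $i$, and the least fixpoint $\mu$ for odd $i$. The operator $\CPre$ is defined after the statement.

\begin{theorem}\label{thm:main}
For every non-blocking LHA and every $\omega$-regular objective, the following hold under either semantics.
\begin{enumerate}
\item[(i)] A state $s$ is in the controllable region if and only if
\begin{equation}\label{eq:fix}
(s,q_0)\in\eta_kZ_k\,.\,\cdots\,\eta_0Z_0\,.\,\CPre(Z_0,\dots,Z_k).
\end{equation}
\item[(ii)] If $Z_0,\dots,Z_k$ are polyhedral, then $\CPre(Z_0,\dots,Z_k)$ is polyhedral and can be computed from them.
\item[(iii)] Whenever the iterative evaluation of~\eqref{eq:fix} terminates, it yields the controllable region and a finitely described winning strategy.
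\end{enumerate}
\end{theorem}

\paragraph{Controllable predecessor operator.}
Let $Z=(Z_0,\dots,Z_k)$ be sets of positions, and consider a round from $s$, read by the parity automaton from $q$. If the round is finite, its \emph{result} is $(i,(s',q'))$, where $s'$ is the target of its step, $q'$ is the automaton state reached, and $i$ is the highest priority seen. It is \emph{good} if $(s',q')\in Z_i$. An infinite round is \emph{good} if its trace is accepted from $q$. We set
\[
\CPre(Z)=\{(s,q)\mid\text{some rule at $s$ has only good outcomes}\}.
\]

Part (i) follows from the classical solution of parity games on arbitrary graphs~\cite{EJ,Wal}, which we use in the following form. Suppose that each element $p$ of a set $V$ carries a family $\mathcal N(p)$ of subsets of $\{0,\dots,k\}\times V$. At $p$, the first player picks $N\in\mathcal N(p)$, the second picks $(i,p')\in N$, and the play moves to $p'$. A player who cannot move loses. The first player wins an infinite play if the highest $i$ picked infinitely often is even. Then the winning region of the first player is
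\[
\eta_kZ_k\,.\cdots\eta_0Z_0\,.\,\{p\mid\exists N\in\mathcal N(p)\ \forall(i,p')\in N:\ p'\in Z_i\}.
\]

\paragraph{Proof of Theorem~\ref{thm:main}(i).}
For each rule at $s$ whose infinite outcomes are all accepted from $q$, put into $\mathcal N(s,q)$ the set of results of its finite outcomes. The operator above is then $\CPre$. A winning strategy in this abstract game gives one in the LHA, by using the corresponding rules in turn.

Conversely, take a winning strategy in the LHA. The first player maintains a sequence of rounds consistent with it, and plays the rule assigned to this sequence. The rule is allowed, since a rejected infinite outcome would complete a losing run. When the opponent picks a result, the first player appends an outcome with that result. An infinite play thus builds a consistent run with the same highest recurring priority, which must be even. \qed

\subsection{Computing the Predecessor Operator on LHAs}

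Fix a polyhedral tuple $Z$ and a location $l$, and let $F=\Flow(l)$. We identify the states in $l$ with their valuations.

A \emph{memory} is a triple $m=(q,\lambda,i)$, which records the automaton state, the last letter read, and the highest priority seen in the current round. Let $M$ be the finite set of memories. For $\alpha\in\{a^\bullet,a^\circ\}$, put $m\cdot\alpha=m$ if $\lambda=a^\circ$, and $m\cdot\alpha=(\delta(q,\alpha),\alpha,\max\{i,\pi(q,\alpha)\})$ otherwise. Then
\begin{equation}\label{eq:stutter}
(m\cdot a^\circ)\cdot a^\bullet=(m\cdot a^\circ)\cdot a^\circ=m\cdot a^\circ .
\end{equation}
Given an initial memory $m(0)$, the memory $m(t)$ along an activity is obtained by applying the letters $a_1^\circ,b_1^\bullet,\dots$ of a subdivision of $[0,t]$. By~\eqref{eq:stutter}, the subdivision does not matter. A round from $(s,q)$ starts with $m(0)=(\delta(q,b^\bullet),b^\bullet,\pi(q,b^\bullet))$, where $b=o(s)$.

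A step along $e$ with target $s'$ is \emph{good for} $m=(q,\lambda,i)$ if $(s',\delta(q,e))\in Z_{j}$, where $j=\max\{i,\pi(q,e)\}$. A finite round is good exactly when its step is good for its final memory. Define the polyhedra
\begin{align*}
B_m&=\{x\mid\text{some uncontrollable step from $x$ is not good for $m$}\},\\
C_m&=\{x\mid\text{some controllable step from $x$ is good for $m$}\},\\
D_m&=C_m\setminus B_m .
\end{align*}
An activity $f$ is \emph{in $D$} at time $t$ if $f(t)\in D_{m(t)}$. These are the moments at which the controller can end the round successfully. However, it cannot always seize them.

\begin{example}\label{ex:slip}
Let $\dot x_1=1$ and $\dot x_2\in[0,1]$, and start at the origin. The controller can move to a winning sink from the ray $R=\{x_1>0,\ x_2=0\}$. The objective forbids the continuous evolution to leave $R$ after entering it. Every violating activity passes through $R$, and yet the controller loses. Indeed, on the activity that follows $R$, a rule fires at some time $\tau>0$ or never, and the environment can leave $R$ before then.
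\end{example}

Choose a finite set $\mathcal H$ of rational affine functions such that $\Inv(l)$, the fibers of $o$, and all $B_m$ and $C_m$ are unions of cells. Here a \emph{cell} is a nonempty set obtained by prescribing the sign ($-$, $0$ or $+$) of each $h\in\mathcal H$. A cell that meets $\cl(P)$ is contained in $\cl(P)$, and it either equals the cell $P$ or has lower dimension.

A time $t>0$ is a \emph{descent} of $f$ if $f(t)$ is not in the cell that $f$ occupies just before $t$. An activity is \emph{evasive} if, for each descent $t$, it is outside $D$ throughout some interval $(t-\varepsilon,t]$. A \emph{refutation} from $(s,q)$ is an evasive activity $f$ from $s$ that is outside $D$ at time $0$ and satisfies one of the following:
\begin{itemize}
\item $f$ has finite duration $d$ and $f(d)\in B_{m(d)}$;
\item $f$ is infinite, it is outside $D$ at arbitrarily late times, and its trace is rejected from $q$.
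\end{itemize}

\begin{lemma}\label{lem:cpre}
A position belongs to $\CPre(Z)$ if and only if there is no refutation from it.
\end{lemma}

The proof needs a way to redraw part of an activity. A \emph{configuration} is a pair $(x,v)$ of a point and a velocity, and we write $c_f(t)=(f(t),\dot f(t))$. Under the piecewise semantics velocities play no role, and we set them all to $0$ in configurations.

Let $P\subseteq\Inv(l)$ be a cell. A triple $((x,v),(y,w),d)$ is an \emph{arc through $P$} if $d>0$, the points $x,y$ lie in $\Inv(l)\cap\cl(P)$, at least one of them lies in $P$, and
\begin{enumerate}
\item[(A1)] $u=(y-x)/d$ belongs to $F$.
\end{enumerate}
Under the smooth semantics we require two more conditions, in which $\vec h$ is the linear part of $h$:
\begin{enumerate}
\item[(A2)] $v,w\in F$, and each constraint of $F$ that is tight at $u$ is tight at $v$ and $w$;
\item[(A3)] for each $h\in\mathcal H$ with $h(x)=0$, the number $\vec h(v)$ is zero or has the sign of $h$ on $P$; and the same holds for $y$ and $-w$.
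\end{enumerate}
After multiplying the constraints on $u$ by $d$, all of this is an LRA formula in $x,v,y,w,d$.

\begin{lemma}\label{lem:arc}
(a) Every arc through $P$ is realized by an activity of duration $d$ from $(x,v)$ to $(y,w)$ that lies in $P$ during $(0,d)$.

(b) For an activity $f$ and times $t<t'$, the triple $(c_f(t),c_f(t'),t'-t)$ satisfies (A1) and, under the smooth semantics, (A2). In that case the half of (A3) concerning $t$ holds if $f$ lies in $P$ just after $t$, or if $f$ lies in a single cell around $t$. The symmetric statement holds for $t'$.
\end{lemma}

\begin{proof}
(a) The open segment from $x$ to $y$ lies in $P$, which settles the piecewise case. In the smooth case, (A2) gives $\theta\in(0,1)$ such that $u-\theta(v-u)$ and $u-\theta(w-u)$ belong to $F$. Let $\varphi(0)=0$, let $\dot\varphi$ interpolate linearly the values $1,-\theta,0$ at the times $0,\theta,1$, and let $\dot\varphi=0$ afterwards. Then $\varphi$ vanishes on $[1,\infty)$, and $0\le\varphi(t)<t$ for $t>0$. For $0<\varepsilon<d/2$, put $\varphi_\varepsilon(t)=\varepsilon\varphi(t/\varepsilon)$ and
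\[
f(t)=x+tu+\varphi_\varepsilon(t)(v-u)-\varphi_\varepsilon(d-t)(w-u).
\]
This function is continuously differentiable and piecewise quadratic, with the required end configurations. At most one correction term is active at a time and $-\theta\le\dot\varphi\le1$, so $\dot f\in F$ by convexity.

On $[\varepsilon,d-\varepsilon]$ the function follows the open segment. For $0<t\le\varepsilon$,
\[
f(t)=x+(t-\varphi_\varepsilon(t))\,u+\varphi_\varepsilon(t)\,v .
\]
Let $h\in\mathcal H$. If $h(x)\neq0$, then $h(f(t))$ has the sign of $h$ on $P$ once $\varepsilon$ is small. If $h(x)=0$, then $\vec h(u)$ has that sign, and (A3) shows that $h(f(t))$ has it too. Hence $f(t)\in P$. The interval $[d-\varepsilon,d)$ is symmetric.

(b) Integrating each constraint of $F$ over $[t,t']$ gives (A1). If a constraint is tight for the average velocity and $\dot f$ is continuous, then it is tight throughout $[t,t']$, which gives (A2). Finally, suppose $h(f(t))=0$. If $f$ lies in $P$ just after $t$, the derivative of $h\circ f$ at $t$ is zero or has the sign of $h$ on $P$. If $f$ lies in one cell around $t$, then $h\circ f$ vanishes around $t$. \qed
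\end{proof}

\paragraph{Proof of Lemma~\ref{lem:cpre}.}
A \emph{stay} of an activity is a maximal time interval on which both the cell and the memory are constant. A bounded interval meets finitely many stays. By~\eqref{eq:stutter}, a stay contains its left endpoint exactly when that endpoint is $0$ or a descent. A stay spent in $D$ is called a \emph{$D$-stay}.

[{\bf if}] For a cell $P$, let $\rho_P(x)$ be the minimum of $1$ and of the numbers $|h(x)|$, for those $h\in\mathcal H$ that do not vanish on $P$. This function is continuous, positive on $P$, and zero on $\cl(P)\setminus P$.

Define a rule as follows. The prefix of $f$ up to $t$ is in its domain if $t$ belongs to a $D$-stay, with cell $P$ and left endpoint $t_0$, and one of these conditions holds:
\[
\text{(R1) } t=t_0;\qquad
\text{(R2) } t\ge t_0+1;\qquad
\text{(R3) } \rho_P(f(t))\le\tfrac12\max_{t_0\le t'\le t}\rho_P(f(t')).
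\]
The rule then takes a good controllable step. These conditions depend only on the prefix.

We check that there is an earliest firing time. It suffices to do so within one $D$-stay, and (R1) settles the case where the stay contains $t_0$. Otherwise, (R2) and (R3) are closed conditions, so it is enough that they fail just after $t_0$. This is clear for (R2). For (R3) it follows from continuity if $\rho_P(f(t_0))>0$. If $\rho_P(f(t_0))=0$, then $\rho_P\circ f$ is positive just after $t_0$, and by analyticity it is nondecreasing there, so (R3) again fails.

Suppose that this rule has an outcome that is not good. The outcome must be an uninterrupted plan, whose activity $f$ either ends in $B_{m(d)}$ or is infinite and rejected. The rule does not fire on $f$, not even at its end, because $B_m\cap D_m=\emptyset$. By (R1), $f$ is outside $D$ at time $0$ and at each descent. If a $D$-stay in $P$ immediately preceded a descent $t$, then $\rho_P(f(t))=0$, and (R3) would hold shortly before $t$. So $f$ is evasive.

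If $f$ were infinite and eventually always in $D$, it would eventually have no descents. Each further change of cell would raise the dimension, so $f$ would have an unbounded $D$-stay, and (R2) would apply. Therefore $f$ is a refutation.

[{\bf only if}] Suppose that a rule $\sigma$ has only good outcomes and that a refutation exists. We first show that
\begin{equation}\label{eq:fires}
\text{on every refutation $f$, the rule $\sigma$ fires during a $D$-stay.}
\end{equation}
Regard $f$ as a plan, completing it with a step that is not good if it is finite. The rule must interrupt this plan at some time $\tau$ with a good step, so $f(\tau)\in C_{m(\tau)}$. If also $f(\tau)\in B_{m(\tau)}$, the environment could stop at $\tau$ and take a step that is not good, and this plan would not be interrupted. This proves~\eqref{eq:fires}.

A $D$-stay of a refutation is left-open, since it cannot begin at $0$ or at a descent. It is bounded and is not the last stay. It is right-closed, since otherwise its right endpoint would be a descent. So it has the form $(t_0,t_1]$, and the next stay is a nondegenerate left-open interval. If their cells are $P$ and $P'$, then $f(t_1)\in P\cap\cl(P')$, and hence $P\subseteq\cl(P')$.

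Such a stay can be ended at any time $t\in(t_0,t_1)$. Choose $t'$ in the interior of the next stay. By Lemma~\ref{lem:arc}(b), the triple $(c_f(t),c_f(t'),t'-t)$ is an arc through $P'$. Replace $f$ on $[t,t']$ by a realization of this arc. The new activity has the same sequence of stays, with the same cells, memories and types of endpoints. Only the boundary $t_1$ has moved to $t$. In particular, the new activity is a refutation.

Starting from a refutation $f_0$, we build refutations $f_i$ such that $\sigma$ does not fire during the first $i$ stays of $f_i$. If $\sigma$ does not fire during the $i$-th stay of $f_{i-1}$, let $f_i=f_{i-1}$. Otherwise that stay is a $D$-stay by~\eqref{eq:fires}. It is left-open, so we can end it strictly before the firing time, and we let $f_i$ be the result.

If there are finitely many stays, we reach a refutation on which $\sigma$ never fires. If there are infinitely many, then infinitely many are outside $D$. Their right endpoints are never moved, and they tend to infinity. Since all $f_j$ with $j\ge i$ agree on the first $i$ stays, the sequence stabilizes on every bounded interval. Its limit is again a refutation on which $\sigma$ never fires. Both cases contradict~\eqref{eq:fires}. \qed

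\subsection{Computing the Refutable Positions}

\begin{theorem}\label{thm:ref}
For all $l$ and $q$, the set of points $x$ such that there is a refutation from $(\langle l,x\rangle,q)$ is a polyhedron, computable from $Z$.
\end{theorem}

We begin with finite activities. Here $M$ may be any finite set with updates satisfying~\eqref{eq:stutter}, and the sets $D_m$ may be any unions of cells. Let $N$ be $|M|$ times the number of cells.

A \emph{hop} of duration $d$ from $(m,(x,v))$ to $(m',(y,w))$ is an arc $((x,v),(y,w),d)$ through some cell $P$ such that, with $\hat m=m\cdot o(P)^\circ$:
\begin{itemize}
\item $m'=\hat m\cdot o(y)^\bullet$;
\item if $y\notin P$, then $P\cap D_{\hat m}=\emptyset$ and $y\notin D_{m'}$.
\end{itemize}

\begin{lemma}\label{lem:hops}
Let $d>0$. There is an evasive activity of duration $d$ from configuration $c$ with memory $m$ to configuration $c'$ with memory $m'$ if and only if there is a chain of at most $3N$ hops from $(m,c)$ to $(m',c')$ whose durations add up to $d$.
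\end{lemma}

\begin{proof}
A realization of a hop has the stated final memory, and its only possible descent is at its end, so it is evasive. The realizations of a chain concatenate to an evasive activity, because the configurations match.

Conversely, let $f$ be evasive. Choose $0=t_0<\dots<t_r=d$ such that $f$ lies in one cell $P_i$ during $(t_{i-1},t_i)$. Let $m_i$ be the memory on this interval, call $(P_i,m_i)$ its \emph{label}, and pick a time $s_i$ inside it. By Lemma~\ref{lem:arc}(b) and~\eqref{eq:stutter}, the memories and configurations of $f$ at the following pairs of times are related by a hop through $P_i$:
\begin{itemize}
\item $t_{i-1}$ and $s_i$;
\item $s_i$ and $t_i$, where the second condition on hops holds since $f$ is evasive;
\item $s_i$ and $s_j$, whenever $i<j$ and the two intervals have the same label.
\end{itemize}
Start with $i=1$, and let $j$ be the last index with the label of $i$. Hop from $t_{i-1}$ to $s_i$, then to $s_j$ if $j>i$, and then to $t_j$. If $j<r$, repeat with $i=j+1$. No label is used twice, so there are at most $3N$ hops. \qed
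\end{proof}

Consequently, the relation $\Reach_{m,m'}(c,c',d)$ in Lemma~\ref{lem:hops} is defined by an LRA formula that we can write down.

Infinite activities need a further idea. For instance, with $\dot x=1$ and invariant $x<0$, the sets of points that survive for $1,2,\dots$ time units never stabilize.

Extend the memory with a register that holds the highest priority read since it was last cleared, or $\bot$ if no letter has been read. The extended updates still satisfy~\eqref{eq:stutter}. For $j\in\{\bot,0,\dots,k\}$, let $\Loop_{m,j}(c,c')$ say that the points of $c$ and $c'$ are outside $D_m$, and that an evasive activity of duration at least $1$ leads from $c$ with memory $(m,\bot)$ to $c'$ with memory $(m,j)$. By Lemma~\ref{lem:hops}, this is also an LRA formula. Call $(m,j)$ \emph{rejecting} if $j$ is odd, or if $j=\bot$ and $\#^\omega$ is rejected from the automaton state of $m$.

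\begin{lemma}\label{lem:loops}
Consider a position with point $x$ and initial memory $m_0$, where $x\notin D_{m_0}$. It has an infinite refutation if and only if there are a rejecting pair $(m,j)$, a velocity $v$, and configurations $c_1,c_2,\dots$ such that
\[
\exists d\ \Reach_{m_0,m}((x,v),c_r,d)\quad\text{and}\quad\Loop_{m,j}(c_r,c_{r'})\qquad\text{for all } r<r'.
\]
\end{lemma}

\begin{proof}
Given such a sequence, concatenate an activity to $c_1$ with the loops from each $c_r$ to $c_{r+1}$. Each loop lasts at least one time unit, so we obtain an infinite evasive activity that is outside $D$ at arbitrarily late times. If $j$ is odd, it is the highest recurring priority. If $j=\bot$, the word is finite and ends in the automaton state of $m$. In both cases the trace is rejected.

Conversely, let $f$ be an infinite refutation. Some memory $m$ occurs at an unbounded set of times at which $f$ is outside $D$. Let $j$ be $\bot$ if the word of $f$ is finite, and the highest recurring priority otherwise. Then $(m,j)$ is rejecting. Choose an increasing sequence of these times, so late and so sparse that each gap has length at least $1$ and register value $j$. The configurations of $f$ at these times are as required. \qed
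\end{proof}

We use the following published result on Ramsey quantifiers~\cite{BGLZ} (see also~\cite{DI}). \emph{Given an LRA formula $\psi(\xi,\xi',\zeta)$, where $\xi,\xi'$ are tuples of equal length, one can compute an LRA formula in $\zeta$ that holds exactly when there are pairwise distinct real tuples $\xi_1,\xi_2,\dots$ with $\psi(\xi_r,\xi_{r'},\zeta)$ for all $r<r'$.}

\paragraph{Proof of Theorem~\ref{thm:ref}.}
Treat each value of $o(x)$ separately, so that $m_0$ is fixed, and require $x\notin D_{m_0}$. A finite refutation exists if and only if $x\in B_{m_0}$, or $\Reach_{m_0,m}((x,v),(y,w),d)$ holds for some $m,v,y,w,d$ with $y\in B_m$. This is an LRA condition. For infinite refutations, apply the result above to
\[
\psi\big((c,t),(c',t'),(x,v)\big)\ \equiv\ t<t'\ \wedge\ \exists d\ \Reach_{m_0,m}((x,v),c,d)\ \wedge\ \Loop_{m,j}(c,c').
\]
The extra real coordinate $t$ only serves to make the tuples distinct. By Lemma~\ref{lem:loops}, it remains to quantify $v$ existentially and to take the disjunction over the rejecting pairs. \qed

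\paragraph{Proof of Theorem~\ref{thm:main}(ii) and (iii).}
Part (ii) is Lemma~\ref{lem:cpre} together with Theorem~\ref{thm:ref}. For (iii), evaluate~\eqref{eq:fix} by nested loops, starting least fixpoints from the empty set and greatest fixpoints from the set of all positions. All sets are polyhedral, so stabilization can be tested. If the evaluation halts, it has computed~\eqref{eq:fix}.

A strategy is obtained by the usual ranking argument~\cite{EJ,Wal}. Keep only the last pass of each execution of a $\nu$-loop. Index the remaining calls $\CPre(Z^r)$ by the tuples $r=(r_i)_{i\text{ odd}}$ of the counters of the $\mu$-loops, ordered lexicographically from the outermost loop. The final result is one of these sets. Each nonempty $Z^r_i$ equals $\CPre(Z^{r'})$ for some $r'$ that agrees with $r$ at the indices above $i$, and that has $r'_i<r_i$ if $i$ is odd.

At the start of a round in position $p$, the controller takes the least $r$ with $p\in\CPre(Z^r)$, and uses the rule (R1)--(R3) for $Z^r$. An infinite outcome is accepted. After a finite outcome with priority $i$, the part of $r$ at indices at least $i$ has not increased, and it has decreased if $i$ is odd. So the highest recurring priority is even. The strategy is described by finitely many polyhedra. \qed

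\medskip
The proof of Theorem~\ref{thm:ref} does not use the non-blocking assumption. Applying it with $B_m=D_m=\emptyset$ to the complement of $L$ gives the following.

\begin{corollary}\label{cor:mc}
For every location and every $\omega$-regular $L$, the set of points from which some infinite activity has its trace in $L$ is a computable polyhedron.
\end{corollary}

When Zeno runs exist, the controller should neither win by stopping time nor lose because the environment does so. Following de Alfaro et al.~\cite{AFHMS}, declare a run winning if time diverges and its trace is in $L$, or if time converges and it has finitely many controllable steps.

\begin{corollary}\label{cor:zeno}
The control problem for this winning condition reduces effectively to an $\omega$-regular one, and so has a sound and complete procedure with terminating iterations.
\end{corollary}

\begin{proof}
Add a variable $z$ with $\dot z=1$, initially $0$. Split each transition into a copy that requires $z<1$ and preserves $z$, and a \emph{ticking} copy that requires $z\ge1$ and resets $z$ to $0$. Runs and strategies of the two automata correspond. Time diverges exactly when there are finitely many steps or infinitely many ticking steps, so the winning condition is an $\omega$-regular property of the new trace. \qed
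\end{proof}

\paragraph{Termination.}
A transition is a \emph{strong reset} if its jump relation is a product $G\times R$ of polyhedra in $\R^n$.

\begin{theorem}\label{thm:term}
If every cycle of transitions contains a strong reset, then the evaluation of~\eqref{eq:fix} terminates. Hence the $\omega$-regular control problem is decidable for these automata.
\end{theorem}

\begin{proof}
The restriction of $\CPre(Z)$ to a location $l$ is determined by the sets $B_m$ and $C_m$ of $l$. The contribution of a strong reset $(l,G\times R,l')$ to these sets depends on finitely many bits of information about $Z$. For each $q$ and $i$, these say whether the positions over $l'$, $R\cap\Inv(l')$ and $q$ meet $Z_i$, and whether they meet its complement.

The other transitions form an acyclic graph. By induction on this graph, define a family $\mathcal F_l$ of sets of positions over $l$. It contains the empty set, the full set, and the restriction to $l$ of $\CPre(Z)$ for every polyhedral $Z$ whose restrictions to the successors $l'$ of $l$ in the graph belong to $\mathcal F_{l'}$. Each $\mathcal F_l$ is finite. Every set produced during the evaluation has its restriction to each $l$ in $\mathcal F_l$. Each loop therefore produces a monotone sequence in a finite family, and stops. \qed
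\end{proof}

\subsection{Previous Algorithms}\label{sec:previous}

In~\cite{BFM11}, the predecessor operator is the complement of a reach-while-avoid set. For safety under the piecewise semantics, Lemma~\ref{lem:cpre} has the same form. A maximal block of $D$-stays can be bypassed by a segment from the point that precedes it to a point in the following stay, and the safe observations that are skipped do not matter. Example~\ref{ex:slip} shows that this simplification is unsound for general objectives.

The activities of~\cite{BFM11} are differentiable. For such activities the fixpoint $\nu W\,.\,T\cap\CPre(W)$ of that paper can be too small, even if its operator is evaluated exactly, as~\cite{BF17b} makes possible. Take $\dot x_1=1$, $\dot x_2\in[-1,1]$ and invariant $\R^2$. The only unsafe point is $(1,1)$. The only transition is controllable, is enabled on $\{x_1=0,\ x_2>0\}$, and leads to a safe sink.

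From $(-1,1)$, the only trajectory that reaches $(1,1)$ without meeting the guard is the broken line through the origin. It is not differentiable, so the controller wins by switching on the guard. However, the first iteration removes the origin, and the second then removes $(-1,1)$. The cause is that successive iterations join activities at a corner. Our operator joins activities only at discrete steps.

\section{Limits of Symbolic Synthesis}\label{sec:limits}

Let $\mathbf R=(\R,+,\cdot,<,0,1,\mathbb Z)$. This structure is a standard presentation of second-order arithmetic, with sequences of reals coded by single reals. A \emph{section} of a relation is obtained by fixing some coordinates to rational values. For a set of states we also fix the location. A set is \emph{co-inductive}~\cite{Mos} if it is a section of $\nu Y.\,\phi$, where $\phi$ is a first-order formula over $\mathbf R$, without parameters, in which the relation symbol $Y$ occurs only positively. A \emph{safety} objective requires all visited states to lie in a polyhedral set $T$.

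\begin{theorem}\label{thm:limit}
Under the piecewise semantics, the sections of the controllable regions of non-blocking LHAs with safety objectives are exactly the co-inductive sets. Moreover, under both semantics, every co-inductive set is obtained effectively from a non-Zeno automaton whose flows are singletons and whose jumps are guarded affine maps.
\end{theorem}

\begin{proof}
[{\bf Every such section is co-inductive.}]
Given a set of states $W$, call a state \emph{calm} if it is in $T$ and all its uncontrollable steps lead into $W$. Call it an \emph{exit} if it is calm and has a controllable step into $W$. Consider the pairs $(W,Y)$ of sets of states such that:
\begin{enumerate}
\item[(a)] each state of $W$ is in $Y$ or is an exit;
\item[(b)] each $s\in Y$ is calm, and for each activity $g$ from $s$ that consists of one analytic piece of duration $d>0$, either $g((0,d])\subseteq Y$, or there is $\tau\in(0,d]$ such that $g((0,\tau))\subseteq Y$ and $g(\tau)$ is an exit.
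\end{enumerate}
Analytic pieces can be coded by reals, so these requirements are first-order over $\mathbf R$ and positive in $W$ and $Y$. The greatest such pair is therefore co-inductive. We show that its first component is the controllable region.

Given such a pair, the controller plays from $W$ as follows. If a round starts outside $Y$, it switches into $W$ at time $0$. Otherwise, consider the germs of analytic pieces from states of $Y$. For each germ that has a representative leaving $Y$, fix a time $\tau$ as in (b). The rule switches into $W$ when the current maximal analytic piece has lasted for the time $\tau$ fixed for its germ. This can be read off the past, and it happens at most once per piece, so we do have a rule. By induction on the pieces, the activity remains in $Y$ until the rule fires, which it does at an exit. Hence all visited states are safe, and every step leads into $W$.

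Conversely, let $W$ be the controllable region, and fix a winning strategy from each of its states. We may assume that no rule fires at a state from which time cannot elapse, since this has no effect. Let $Y$ consist of the endpoints of those finite activities from $W$ on which the first rule of the strategy has not fired, even at the end. Under the piecewise semantics, non-blocking lets us extend every finite activity to a plan. As the strategies win, the states of $Y$ are calm, and the states at which the first rules fire are exits. Now (a) follows by considering time $0$. For (b), append $g$ to an activity that witnesses $s\in Y$, and take the firing time if there is one.

\smallskip\noindent
[{\bf Every co-inductive set is such a section.}]
Write $\Sq(x,z)$ for $z=x^2$. Products can be expressed by squares, since $2xy=(x+y)^2-x^2-y^2$. Moreover, $x\notin\mathbb Z$ means that $y<x<y+1$ for some $y\in\mathbb Z$, and $\neg\Sq(x,z)$ means that $\Sq(x,y)$ for some $y\ne z$. We can thus build $\phi$ with $\wedge,\vee,\exists,\forall$ from linear constraints and atoms $x\in\mathbb Z$, $\Sq(x,z)$ and $Y(x_1,\dots,x_p)$. We rename the bound variables apart.

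The automaton has a safe sink and an unsafe sink. Its variables are those of $\phi$, some scratch variables, and a clock $t$. The clock has slope $1$ and all other variables have slope $0$. Each location other than a sink belongs to one player, whose transitions require $1\le t\le2$ and reset $t$ to $0$. Locations of the environment have invariant $t\le2$. Locations of the controller have invariant $t\le3$, and an uncontrollable transition to the unsafe sink at $t=3$. Deterministic instructions are executed in locations of the environment, using disjoint and exhaustive guards. The automaton is non-blocking and non-Zeno.

There is a location for each occurrence of a subformula. The controller resolves $\vee$ and $\exists$, and the environment resolves $\wedge$ and $\forall$. A player chooses a real by timing two transitions. The first sets $w:=2t-3$. The second requires $t>1$ and sets $u:=t-1$. Then both $u$ and $w$ are doubled as long as $u\le1/2$. This loop always ends, and every real is a possible final value of $w$.

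A linear constraint leads to the safe sink if it holds, and to the unsafe sink otherwise. An atom $Y(x_1,\dots,x_p)$ copies its arguments to the free variables of $\phi$ and returns to the location of $\phi$. The remaining atoms are checked on scratch copies of their arguments.

For $x\in\mathbb Z$, go to the safe sink if $x=0$ and to the unsafe sink if $0<|x|<1$. Otherwise move $x$ one unit towards $0$ and repeat. For $\Sq(x,z)$, go to the unsafe sink if $x\in[0,1]$ and $z\notin[0,1]$. Otherwise apply the following map and repeat:
\[
(x,z)\mapsto
\begin{cases}
(-x,\ z)&\text{if }x<0,\\
(x-1,\ z-2x+1)&\text{if }x>1,\\
(2x,\ 4z)&\text{if }0\le x\le1/2,\\
(2x-1,\ 4z-4x+1)&\text{if }1/2<x\le1.
\end{cases}
\]
The first two cases preserve $z-x^2$, and the last two multiply it by $4$. After finitely many steps $x$ enters $[0,1]$ and remains there. So the loop is safe forever exactly when $z=x^2$.

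From a tuple in $\nu Y.\,\phi$, the controller stays safe by choosing disjuncts and witnesses that are true when $Y$ is interpreted as this fixpoint. Conversely, let $Y_0$ be the set of tuples from which the controller wins at the location of $\phi$ with $t=0$. The other variables are always written before they are read, so their values are irrelevant. By induction on subformulas, the controller can win from a subformula only if it is true with $Y$ interpreted as $Y_0$. Hence $Y_0\subseteq\phi(Y_0)$, and so $Y_0=\nu Y.\,\phi$. \qed
\end{proof}

\begin{corollary}\label{cor:limit}
Under both semantics, truth in second-order arithmetic many-one reduces to the safety control problem. In particular, the problem belongs to no level of the analytical hierarchy, and no correct procedure halts on all its positive instances or on all its negative instances.
\end{corollary}

\begin{proof}
Translate the sentence into one over $\mathbf R$, and apply the construction above to it, with no occurrence of $Y$ and a single initial state. \qed
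\end{proof}

\section{Conclusions}\label{sec:concl}

Exact symbolic synthesis for LHAs extends from safety to all $\omega$-regular objectives, with or without corners in the trajectories and without a non-Zeno assumption. Each iteration terminates. The procedure as a whole terminates when every cycle contains a strong reset, while in general the problem is not even analytical.

Some questions remain. The clock added in Corollary~\ref{cor:zeno} destroys strong resets, so Theorem~\ref{thm:term} does not give decidability for that winning condition. The upper bound in Theorem~\ref{thm:limit} is proved only for the piecewise semantics. Our activities are piecewise analytic, which excludes trajectories that cross a boundary infinitely often in bounded time. Finally, the procedure has not been implemented.

\end{document}
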